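# Tropical asymptotics of eigenvalues from the Leibniz formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Bapat and Gaubert proved that the leading exponents of the eigenvalues of a monic matrix polynomial are weakly majorized by its tropical eigenvalues. For general matrix polynomials they proved that the two lists agree generically, and that the leading coefficients are eigenvalues of auxiliary matrix polynomials. We give a short proof of these results in their full generality. It uses no Newton polygons, no assignment duality and no tropical spectral theory. The only outside result is the continuity of polynomial roots, which is proved in an appendix.

## 1. Previous work and what is new

The theorems below are due to Akian, Bapat and Gaubert [1]. Their theorem on leading coefficients [1, Theorems 8.2 and 8.3], which extends the perturbation theory of Višik, Ljusternik and Lidskiĭ, was announced without proof in [2]. Majorization and generic equality for matrices first appeared in [3, Theorem 3.8].

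Akian, Gaubert and Marchesini [4] proved an archimedean analogue of the majorization. They also noted that generic equality of valuations can be deduced from Kapranov's theorem. The recent paper [9] characterizes equality for a class of totally nonnegative matrices, again through Newton polygons. The only proof of the full statements that I know is the one in [1].

What is new here is the proof. We keep the Leibniz expansion of the determinant uncollected and attach an affine function to each of its terms. The minimum of these functions is the tropical characteristic function, and every assertion is read off from the terms that attain it. This replaces the steps of [1] as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Multiplicities | Tropical factorization, convex hulls and extreme points (§2) | The one-sided slopes of a minimum of lines |
| Auxiliary polynomial | Diagonal scaling by optimal dual variables, then transfer to the optimal graph through critical graphs, strong components and block triangular form (§§9–10) | One identity, valid for both graphs (Lemma 3 and Proposition 4) |
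| Asymptotics and genericity | Two Newton–Puiseux theorems with partial information (§6), applied separately to matrices and to matrix polynomials | Continuity of roots, and the two extreme coefficients in that identity |
| Majorization | The Newton polygon theorem and monotonicity of convex hulls (§§4–5) | One coefficient computed in two ways |

Several ingredients are classical. The substitution $z\mapsto\varepsilon^xz$ is Newton's. It is used in [1], as are the continuity of roots and the absence of generic cancellation. Expressing the leading part of a determinant as a truncated determinant goes back to Jacobi (see [8]) and underlies Murota's combinatorial relaxation [7]. Lemma 3 is a standard fact about assignments. Testing majorization against the functions $\min(x,\cdot)$ is due to Hardy, Littlewood and Pólya (see [6]).

## 2. Statements

Let $M(z)$ be an $n\times n$ matrix with entries $\sum_{k=0}^d M_{ijk}z^k$, and put $N=nd$. Over $\mathbb C$, such a matrix polynomial is *regular* if $\det M(z)\not\equiv0$. It then has $N$ *eigenvalues* in the Riemann sphere: the roots of $\det M$ with multiplicity, and $\infty$ repeated $N-\deg\det M$ times.

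**Tropical eigenvalues.** Let $A=(A_{ijk})$ be an array with values in $\mathbb R\cup\{+\infty\}$. For real $x$ put
$$
B_{ij}(x)=\min_k\,(A_{ijk}+kx),\qquad \varphi(x)=\min_{\sigma\in S_n}\sum_i B_{i\sigma(i)}(x).
$$
Call $A$ *regular* if $\varphi$ is finite. Then $\varphi$ is concave and piecewise affine, with integer slopes in $[0,N]$. The *tropical eigenvalues* $\gamma_1\le\dots\le\gamma_N$ in $[-\infty,+\infty]$ are defined by
$$
\varphi'(x+)=\#\{i:\gamma_i>x\},\qquad \varphi'(x-)=\#\{i:\gamma_i\ge x\}. \tag{1}
$$
Thus the finite ones are the corners of $\varphi$, with multiplicity the drop in slope. The multiplicity of $+\infty$ is the final slope, and that of $-\infty$ is $N$ minus the initial slope. These are the algebraic eigenvalues of [1].

**The auxiliary polynomial.** Let $A$ be regular, fix $x$, and write $B=B(x)$. A permutation is *optimal* if it attains the minimum defining $\varphi(x)$. Let $G$ be either of the following sets.

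- $\mathrm{Opt}$ is the set of pairs $(i,\sigma(i))$ with $\sigma$ optimal.
- $\mathrm{Sat}$ is the set of pairs $(i,j)$ with $B_{ij}=U_i+V_j$, for any given *Hungarian pair* $U,V\in\mathbb R^n$. This means that $B_{ij}\ge U_i+V_j$ for all $i,j$, and $\sum_i(U_i+V_i)=\varphi(x)$.

Given complex numbers $a_{ijk}$, define the matrix polynomial $a^{(x)}$ by
$$
a^{(x)}(z)_{ij}=\sum_{k:\ A_{ijk}+kx=B_{ij}}a_{ijk}z^k\quad\text{if }(i,j)\in G,
$$
with all other entries zero. Its eigenvalues are counted with the same $N$.

**The monic case.** This means that $M_{ijd}=a_{ijd}=\delta_{ij}$, that $A_{iid}=0$, and that $A_{ijd}=+\infty$ for $i\ne j$. The ordinary eigenproblem for a matrix $\mathcal A$ is the monic case $M(z)=zI-\mathcal A$.

**Theorem 1 (leading terms).** *Let the $M_{ijk}$ be continuous complex functions of a small parameter $\varepsilon>0$, with*
$$
M_{ijk}(\varepsilon)=(a_{ijk}+o(1))\,\varepsilon^{A_{ijk}}\qquad(\varepsilon\to0). \tag{2}
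$$
*Here $\varepsilon^{+\infty}=0$, and $a_{ijk}=0$ is allowed. If $A$ is not regular, then $\det M\equiv0$. If $A$ is regular, the following hold for small $\varepsilon$ and either choice of $G$.*

**(a)** *If $M$ is regular, the multiplicities of its eigenvalues $0$ and $\infty$ are at least those of the tropical eigenvalues $+\infty$ and $-\infty$, respectively.*

**(b)** *Let $x\in\mathbb R$, and suppose that $a^{(x)}$ is regular, with eigenvalues $\lambda_1,\dots,\lambda_N$. Then $M$ is regular, and its eigenvalues can be listed as continuous functions $L_i(\varepsilon)$ such that*
$$
\varepsilon^{-x}L_i(\varepsilon)\to\lambda_i\quad\text{in }\mathbb C\cup\{\infty\}.
$$
*At least $\#\{i:\gamma_i>x\}$ of the $\lambda_i$ are $0$, and at least $\#\{i:\gamma_i<x\}$ are $\infty$. Hence at most $\#\{i:\gamma_i=x\}$ are finite and nonzero.*

**(c)** *There is a nonzero polynomial $\Delta$ in the $a_{ijk}$, depending only on $A$, such that $\Delta(a)\ne0$ implies the following. The matrix polynomial $M$ and all the $a^{(x)}$ are regular, and all bounds in (a) and (b) are equalities. The eigenvalues can be listed as continuous functions such that $L_i\sim\mu_i\varepsilon^{\gamma_i}$ with $\mu_i\in\mathbb C\setminus\{0\}$ if $\gamma_i$ is finite, $L_i=0$ if $\gamma_i=+\infty$, and $L_i=\infty$ if $\gamma_i=-\infty$.*

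**(d)** *In the monic case, $\Delta$ remains nonzero as a polynomial in the $a_{ijk}$ with $k<d$.*

Parts (a) and (b) are [1, Theorem 8.2], where $x$ is required to be a tropical eigenvalue. Part (c) is [1, Theorem 8.3]. Parts (c) and (d) with $d=1$ give [1, Theorem 7.4].

For majorization, recall that a *quasi-valuation* on a commutative ring $R$ is a map $v:R\to\mathbb R\cup\{+\infty\}$ with
$$
v(f+g)\ge\min(v(f),v(g)),\qquad v(fg)\ge v(f)+v(g),\qquad v(-1)=0.
$$

**Theorem 2 (majorization).** *In the monic case, let $M$ have coefficients in $R$, with $v(M_{ijk})\ge A_{ijk}$ for $k<d$. Suppose that $\det M(z)=\prod_{i=1}^N(z-L_i)$, where $L_i\in R$ and $v(L_if)=v(L_i)+v(f)$ for all $f\in R$. Order the values $\Lambda_i=v(L_i)$ increasingly. Then*
$$
\Lambda_1+\dots+\Lambda_m\ \ge\ \gamma_1+\dots+\gamma_m\qquad(1\le m\le N).
$$

For $d=1$ this is [1, Theorem 5.2 and Corollary 5.3]. Over an algebraically closed valued field the hypotheses on the $L_i$ are automatic, which gives [1, Theorem 4.4].

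For [1, Theorems 7.1 and 8.1], let $R$ be the ring of germs at $0^+$ of continuous functions bounded by a power of $1/\varepsilon$, and let $v(f)=\liminf_{\varepsilon\to0}\log|f(\varepsilon)|/\log\varepsilon$. Then (2) gives $v(M_{ijk})\ge A_{ijk}$. The eigenvalues there are assumed to be $0$ or asymptotic to some $\mu\varepsilon^\Lambda$ with $\mu\neq0$, so they satisfy the hypothesis on the $L_i$.

## 3. The expansion

A *term* $t$ consists of a permutation $\sigma\in S_n$ and integers $k_1,\dots,k_n\in\{0,\dots,d\}$. Its *degree*, *weight* and *coefficient* are
$$
|t|=\sum_i k_i,\qquad w_t=\sum_i A_{i\sigma(i)k_i},\qquad M_t=\operatorname{sgn}(\sigma)\prod_i M_{i\sigma(i)k_i}.
$$
Define $a_t$ in the same way as $M_t$. The Leibniz formula and the definition of $\varphi$ read
$$
\det M(z)=\sum_t M_t\,z^{|t|},\qquad \varphi(x)=\min_t\,(w_t+|t|x). \tag{3}
$$

If $A$ is not regular, every weight is $+\infty$, so under (2) every $M_t$ vanishes. This proves the first assertion of Theorem 1. From now on $A$ is regular.

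Let $T(x)$ be the set of terms attaining the minimum in (3). Near $x$, only these terms can attain it. Therefore
$$
\varphi'(x+)=\min_{t\in T(x)}|t|,\qquad \varphi'(x-)=\max_{t\in T(x)}|t|. \tag{4}
$$

**Lemma 3.** *For either choice of $G$, a permutation $\sigma$ is optimal if and only if all the pairs $(i,\sigma(i))$ lie in $G$.*

*Proof.* For $\mathrm{Sat}$, the amount by which the value of $\sigma$ exceeds $\varphi(x)$ is $\sum_i(B_{i\sigma(i)}-U_i-V_{\sigma(i)})$. This sum of nonnegative numbers vanishes exactly when each summand does.

For $\mathrm{Opt}$, only the "if" part needs proof. Permute the columns of $B$ and subtract constants from its rows, so that the identity is optimal and $B_{ii}=0$. Regard $B_{ij}$ as the length of an arc $i\to j$. Every cycle has length at least $0$, since fixed points complete it to a permutation. The same then holds for every closed walk.

The cycles of an optimal permutation have total length $0$, so each has length $0$. Hence each arc $i\to j$ of $\mathrm{Opt}$ has a return path of length $-B_{ij}$. Given a cycle of length $\ell$ in $\mathrm{Opt}$, these return paths form a closed walk of length $-\ell$. So $\ell=0$, and every permutation contained in $\mathrm{Opt}$ is optimal. ∎

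**Proposition 4.** *Under (2), for every real $x$, coefficientwise in $z$,*
$$
\lim_{\varepsilon\to0}\ \varepsilon^{-\varphi(x)}\det M(\varepsilon^xz)\ =\ \sum_{t\in T(x)}a_t\,z^{|t|}\ =\ \det a^{(x)}(z). \tag{5}
$$

*Proof.* The term $t$ contributes $(a_t+o(1))\,\varepsilon^{\,w_t+|t|x-\varphi(x)}z^{|t|}$ on the left. The exponent of $\varepsilon$ is zero if $t\in T(x)$ and positive otherwise. This gives the first equality. Next,
$$
w_t+|t|x=\sum_i\bigl(A_{i\sigma(i)k_i}+k_ix\bigr)\ \ge\ \sum_iB_{i\sigma(i)}\ \ge\ \varphi(x).
$$
So $t\in T(x)$ exactly when $\sigma$ is optimal and each $k_i$ attains the minimum defining $B_{i\sigma(i)}$. By Lemma 3, these are exactly the terms whose $n$ factors are all retained in $a^{(x)}$. The Leibniz formula for $a^{(x)}$ gives the second equality. ∎

## 4. Proof of Theorem 1

We use the following classical fact [5, Chapter II, §§5.1–5.2], proved in the appendix.

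**Continuity of roots.** *If the coefficients of a monic complex polynomial of degree $N$ are continuous on a real interval, then its roots can be listed, with multiplicity, as $N$ continuous functions on that interval.*

**(a)** Only terms of finite weight contribute to $\det M$. For such a term, the line $w_t+|t|x$ lies on or above the graph of $\varphi$. So $|t|$ lies between the final and initial slopes of $\varphi$, which is the assertion.

**(b)** Put $p_\varepsilon(z)=\varepsilon^{-\varphi(x)}\det M(\varepsilon^xz)$ for $\varepsilon>0$, and $p_0=\det a^{(x)}$. By (5), $p_\varepsilon$ is continuous up to $\varepsilon=0$. Choose $z_0$ with $p_0(z_0)\ne0$. Then $p_\varepsilon(z_0)\ne0$ on some interval $[0,\varepsilon_1]$, so $M$ is regular for $0<\varepsilon\le\varepsilon_1$. The polynomial
$$
u^N\,p_\varepsilon(z_0+1/u)\,/\,p_\varepsilon(z_0)
$$
is monic of degree $N$ in $u$, so it has continuous roots $u_i(\varepsilon)$ on $[0,\varepsilon_1]$. The points $z_0+1/u_i(\varepsilon)$ vary continuously in the Riemann sphere. They are the $N$ roots of $p_\varepsilon$, including those at $\infty$. For $\varepsilon>0$ they are the eigenvalues of $M$ multiplied by $\varepsilon^{-x}$, and for $\varepsilon=0$ they are the $\lambda_i$. This proves the convergence.

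By (4) and (5), $p_0$ contains only powers $z^s$ with $\varphi'(x+)\le s\le\varphi'(x-)$. So it has at least $\varphi'(x+)$ roots at $0$ and at least $N-\varphi'(x-)$ at $\infty$. By (1), these are the stated bounds.

**(c)** For each slope $s$ of $\varphi$, let $\Delta_s$ be the sum of the $a_t$ over the terms of least weight among those of degree $s$. Distinct terms give distinct monomials in the $a_{ijk}$. Hence $\Delta=\prod_s\Delta_s$ is a nonzero polynomial.

Suppose $\Delta(a)\ne0$, and let $s$ be $\varphi'(x+)$ or $\varphi'(x-)$. By (4), $T(x)$ contains terms of degree $s$, and these are precisely the terms of least weight in that degree. By (5), the coefficient of $z^s$ in $p_0$ is therefore $\Delta_s(a)\ne0$. So every $a^{(x)}$ is regular, $M$ is regular, and the bounds in (b) are equalities.

Apply (b) at each finite tropical eigenvalue $\gamma$. It gives as many continuous eigenvalues $L\sim\mu\varepsilon^\gamma$, with $\mu\ne0$, as the multiplicity of $\gamma$. For small $\varepsilon$, these groups are disjoint from one another and from $0$ and $\infty$. Together with the eigenvalues guaranteed by (a), they number $N$. So the list is complete, and the bounds in (a) are equalities.

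**(d)** The terms in $\Delta_s$ have finite weight. In the monic case, such a term has $\sigma(i)=i$ whenever $k_i=d$, so it is determined by its factors with $k_i<d$. The monomials of $\Delta_s$ thus remain distinct after setting $a_{iid}=1$. ∎

## 5. Proof of Theorem 2

The axioms give $v(-f)=v(f)$, and hence $v(1)=0$. Writing $f=(f+g)-g$ shows that $v(f+g)=v(f)$ whenever $v(f)<v(g)$.

In the monic case, the only term of degree $N$ with finite weight has weight $0$. So $\varphi(x)=Nx$ near $-\infty$, no $\gamma_i$ equals $-\infty$, and integrating (1) gives
$$
\varphi(x)=\sum_i\min(x,\gamma_i). \tag{6}
$$

Fix $x\in\mathbb R$. Let $h=\#\{i:\Lambda_i<x\}$, and let $c$ be the coefficient of $z^{N-h}$ in $\det M$. We compute $c$ in two ways.

Up to sign, $c$ is the sum of all products of $h$ of the $L_i$. The product $L_1\cdots L_h$ has strictly smaller value than every other. Hence $v(c)=\Lambda_1+\dots+\Lambda_h$.

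By (3), $c$ is also the sum of the $M_t$ with $|t|=N-h$. Omit the terms with a factor $M_{ijd}$, $i\ne j$, since they vanish. Each remaining term satisfies $v(M_t)\ge w_t\ge\varphi(x)-(N-h)x$. Hence $v(c)\ge\varphi(x)-(N-h)x$.

For every $m$ and every real $x$, it follows that
$$
\sum_{i\le m}\Lambda_i+(N-m)x\ \ge\ \sum_i\min(x,\Lambda_i)\ =\ v(c)+(N-h)x\ \ge\ \sum_i\min(x,\gamma_i).
$$
If $x\le\gamma_m$, the last $N-m$ summands on the right equal $x$. Cancelling them gives
$$
\sum_{i\le m}\Lambda_i\ \ge\ \sum_{i\le m}\min(x,\gamma_i).
$$
Let $x$ increase to $\gamma_m$, which may be $+\infty$. ∎

**Remark.** If $x$ is interior to the piece of $\varphi$ with slope $s$, then (5) reads $\det a^{(x)}(z)=\Delta_s(a)z^s$. So the genericity condition $\Delta(a)\ne0$ asks for one complex matrix $a^{(x)}(1)$ per affine piece to be invertible.

In the monic case this condition is also necessary. If the eigenvalues have the form given in (c), then (6) yields
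$$
p_\varepsilon(z)=\prod_i\varepsilon^{-\min(x,\gamma_i)}(\varepsilon^xz-L_i)\ \longrightarrow\ z^s\prod_{\gamma_i<x}(-\mu_i),
$$
so $\Delta_s(a)\ne0$.

## Appendix: continuity of roots

We include the standard argument, following [5].

If the parameter converges along a sequence, the roots stay bounded, and every limit point of the vectors of roots lists the roots of the limit polynomial. So the multiset of roots is continuous for the distance $\min_\pi\max_i|u_i-u'_{\pi(i)}|$.

We show by induction on $N$ that every continuous family of $N$-element multisets on an interval $J$ has a continuous listing. The case $N\le1$ is trivial. Let $F\subset J$ be the closed set where all $N$ elements coincide. Near a point outside $F$, the family splits into two smaller continuous families: the elements close to one chosen value, and the rest. By induction it has a continuous listing near that point.

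Cut each component of $J\setminus F$ into a locally finite sequence of consecutive compact intervals carrying such listings. Permute indices successively so that the listings agree at common endpoints. On $F$, use the common value. The result is also continuous at each point of $F$, because all $N$ elements have the same limit there. ∎

## References

1. M. Akian, R. Bapat and S. Gaubert, *Non-archimedean valuations of eigenvalues of matrix polynomials*, Linear Algebra Appl. 498 (2016), 592–627; arXiv:1601.00438.
2. M. Akian, R. Bapat and S. Gaubert, *Perturbation of eigenvalues of matrix pencils and the optimal assignment problem*, C. R. Acad. Sci. Paris, Ser. I 339 (2004), 103–108.
3. M. Akian, R. Bapat and S. Gaubert, *Min-plus methods in eigenvalue perturbation theory and generalised Lidskii–Vishik–Ljusternik theorem*, arXiv:math/0402090.
4. M. Akian, S. Gaubert and A. Marchesini, *Tropical bounds for eigenvalues of matrices*, Linear Algebra Appl. 446 (2014), 281–303.
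5. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
6. A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.
7. K. Murota, *Computing Puiseux-series solutions to determinantal equations via combinatorial relaxation*, SIAM J. Comput. 19 (1990), 1132–1161.
8. F. Ollivier, *Jacobi's Bound. Jacobi's results translated in Kőnig's, Egerváry's and Ritt's mathematical languages*, arXiv:2109.03620.
9. M. R. Saeidi Dahaki and S. M. Manjegani, *Spectral equality for tropical totally nonnegative matrices: dominant cancellation and Newton polygons*, arXiv:2610.06887.
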